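\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{open}{Open Problem}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\QD}{\mathsf{D}}
\newcommand{\QE}{\mathsf{E}}
\newcommand{\QA}{\mathsf{A}}
\newcommand{\LFD}{\mathsf{LFD}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\CT}{\mathsf{C}^2}
\newcommand{\GC}{\mathsf{GC}^2}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\anon}{\Upsilon}
\newcommand{\tile}{\mathrm{tile}}
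\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\NP}{\textup{\textsc{NP}}}
\newcommand{\EXP}{\textup{\textsc{Exptime}}}
\newcommand{\NEXP}{\textup{\textsc{Nexptime}}}
\newcommand{\TEXP}{\textup{\textsc{2-Exptime}}}

\title{Local Logics of Dependence and Independence:\\ The Decision Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local logics of dependence and independence evaluate formulae at a single assignment of a
fixed team. They arise from a modal base logic by adding atoms for dependence, equality,
inclusion or independence, or their negations. Grädel and Pützstück showed that dependence
together with equality or inclusion is undecidable, using four variables, a binary
relation and unboundedly many monadic predicates. They asked for a classification of the
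remaining logics.

We settle the decision problem for every choice of these atoms, every number of variables
and every vocabulary. Over a nonempty vocabulary, a logic is undecidable if, and only if,
it has at least three variables and contains independence, or dependence together with
equality or inclusion. It is then a conservative reduction class, already with one monadic
predicate. We also classify the logics over the empty vocabulary. In particular, $\LFD$
with equality is undecidable with three variables and no relation symbols at all. For the
decidable logics, with the vocabulary as part of the input, we determine the complexity of
satisfiability and finite satisfiability, and which of them have the finite model property.
\end{abstract}

\section{Introduction}

In the logic of functional dependence $\LFD$ of Baltag and van Benthem \cite{BB21}, a
structure comes with a team of admissible assignments. Quantifiers move between the members
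of the team, and an atom $D_Xy$ says that the current values of the variables in $X$
determine the value of $y$. Grädel and Pützstück \cite{GP21} placed $\LFD$ in a family of
local logics $\L[\Omega]$, one for each set
\[
  \Omega\subseteq\{D,\anon,=,\neq,\in,\notin,\Ind,\neg\Ind\}
\]
of atoms. These stand for dependence, equality, inclusion and independence, each followed
by its negation. All these logics are fragments of first-order logic, but they differ widely
in their algorithmic behaviour. The following is known.
\begin{itemize}
\item $\LFD\equiv\L[D,\anon]$ is decidable \cite{BB21} and has the finite model property
  \cite{Kou21}. Van Benthem, ten Cate and Koudijs \cite{BCK22} gave translations between
  $\LFD$ and the guarded fragment, and derived complexity bounds from them.
\item $\L[D,\anon,\neq,\notin]$ and $\L[=,\neq,\in,\notin]$ are decidable \cite{GP21}.
\item Independence leads to undecidability, since it can force the team to be a cartesian
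  product and so brings back ordinary first-order quantification \cite{BB21,GP21}.
\item The four-variable fragments of $\L[D,=]$ and $\L[D,\in]$ are conservative reduction
  classes, over a vocabulary with one binary and unboundedly many monadic predicates
  \cite{GP21}. Hence $\LFD^=\equiv\L[D,\anon,=,\neq]$ is undecidable.
\end{itemize}
Grädel and Pützstück posed the classification of the remaining logics as an open problem.
The maximal open cases are $\L[D,\anon,\neq,\notin,\neg\Ind]$ and
$\L[\anon,=,\neq,\in,\notin,\neg\Ind]$.

In this paper we bring their undecidability theorem into optimal form and solve this
problem. Call $\Omega$ \emph{critical} if it includes one of the sets $\{D,=\}$, $\{D,\in\}$,
$\{\Ind\}$. We prove that for critical $\Omega$, \emph{three variables and a single monadic
predicate} suffice for a conservative reduction class. None of this can be weakened: all
two-variable fragments are decidable, all non-critical logics are decidable, and $\L[D,=]$
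becomes trivial without relation symbols (Theorem~\ref{thm:main}). We then determine exactly
when the last predicate can be dropped (Theorem~\ref{thm:empty}). It can be dropped for
$\LFD^=$, which is thus undecidable as a pure three-variable logic of dependence and
equality. Finally, every decidable logic turns out to be complete for one of $\NP$, $\EXP$,
$\NEXP$ and $\TEXP$ (Theorem~\ref{thm:complexity}).

The reduction in \cite{GP21} states one global dependence, which ties up two variables, and
it needs a fourth variable to move values around. We instead assert dependence only at
auxiliary assignments, where a value has been copied into a variable in which it otherwise
never occurs. This yields functional relations that do not constrain the rest of the team.

Several of our tools are classical. Building grids from functional relations in a
three-variable guarded logic goes back to Grädel \cite{Gra99}. Simulating many predicates
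by paths of different lengths is familiar from modal logic, see Halpern \cite{Hal95}. Our
upper bound for $\LFD$ refines the type models of \cite{BB21}. We prove it directly because
the translations of \cite{BCK22} are exponential in the number of variables; for a fixed
number of variables, the complexity of $\LFD$ is due to that paper. For independence, our
contribution is the conservative reduction with a minimal vocabulary, not the
undecidability as such.

\section{Local logics of dependence and independence}

\subsection{Syntax and semantics}

We follow \cite{GP21}. Vocabularies are finite and relational, and all arities are positive.
A \emph{dependence model} $(\frM,T)$ consists of a structure $\frM$ and a nonempty team $T$
of assignments $s\colon\Vv\to M$. We write $s=_Xt$ if $s$ and $t$ agree on $X\subseteq\Vv$,
and put $T(\bar u)=\{s(\bar u)\mid s\in T\}$. A variable $v$ is \emph{constant} if
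$|T(v)|=1$. Assignments are often written as tuples of values. Besides $u=v$, we have the
following atoms, evaluated at $s\in T$:
\begin{alignat*}{2}
 &D_Xy &\quad:\Longleftrightarrow\quad& t=_Xs\text{ implies }t=_ys,\text{ for all }t\in T,\\
 &\bar u\in\bar w &\quad:\Longleftrightarrow\quad& s(\bar u)\in T(\bar w),\\
 &\Ind_XY &\quad:\Longleftrightarrow\quad& \text{for all }t\in T\text{ there is }r\in T
    \text{ with }r=_Xs\text{ and }r=_Yt.
\end{alignat*}
Here $\bar u,\bar w$ are nonempty tuples of the same length. As in \cite{GP21}, variables may
be repeated. The negated atoms are $u\neq v$, $\anon_Xy$, $\bar u\notin\bar w$ and
$\neg\Ind_XY$.

\begin{definition}
The formulae of $\L[\Omega]$ are built from the literals $R\bar u$, $\neg R\bar u$ and the
atoms of the kinds in $\Omega$ by $\land$, $\lor$ and the quantifiers $\QE_X$, $\QD_X$.
The formula $\QE_X\phi$ (respectively $\QD_X\phi$) holds at $s$ if $\phi$ holds at some
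(respectively every) $t\in T$ with $t=_Xs$. We abbreviate $\QD_\emptyset$ by $\QA$.

For $k\in\{1,2,\dots,\omega\}$, the fragment $\L^k[\Omega]$ consists of the formulae with at
most $k$ variables, where $k=\omega$ means no restriction. We write $\L^k[\Omega](\tau)$ if
the vocabulary is fixed to $\tau$; otherwise it is part of the input.
\end{definition}

A formula is (finitely) satisfiable if it holds at some assignment of some (finite)
dependence model. The base logic $\L=\L[\emptyset]$ is closed under negation, so we may negate
its formulae and use them as premises of implications. We also use $\top$ and $\bot$ as
auxiliary formulae.

The free variables of $D_Xy$, $\Ind_XY$, $\QE_X\phi$ and $\QD_X\phi$ are those in $X$, and
the free variables of $\bar u\in\bar w$ are those in $\bar u$; likewise for the negated
atoms. In a given model, the truth of a formula depends only on the values of its free
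variables. Variables that do not occur in a formula can be added to or removed from the team.
So we normally let $\Vv$ be the set of variables of the formula, enumerated as $\bar v$.

The \emph{standard translation} $\phi\mapsto\phi^*$ into $\FO$ treats $T$ as a relation. It
spells out the definitions of the atoms and puts
$(\QE_X\phi)^*=\exists\bar z(T\bar v\land\phi^*)$ and
$(\QD_X\phi)^*=\forall\bar z(T\bar v\to\phi^*)$, where $\bar z$ enumerates $\Vv\setminus X$.
For questions of satisfiability we identify $\phi$ with the sentence
$\exists\bar v(T\bar v\land\phi^*)$.

\subsection{Replacing atoms}

Formulae are in negation normal form. Hence a formula stays true in a model if we replace
atoms or literals by formulae that they imply in this model. We use this
\emph{monotonicity} throughout. Note also that
\[
  u=v\ \equiv\ uv\in uu\qquad\text{and}\qquad u\neq v\ \equiv\ uv\notin uu .
\]
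Let $\Omega^+$ be $\Omega$ with $=$ added if $\Omega$ contains $\in$, and with $\neq$ added if
it contains $\notin$. Then $\L^k[\Omega](\tau)\equiv\L^k[\Omega^+](\tau)$.

\begin{lemma}\label{lem:fresh}
Anonymity and inequality atoms can be eliminated in polynomial time, using new relation
symbols but no new variables, so that satisfiability and finite satisfiability are
preserved.
\end{lemma}
\begin{proof}
Replace $u\neq v$ by $Nuv\land\neg Nuu$. Replace $\anon_Xy$ by
$\QE_XW\bar xy\land\QE_X\neg W\bar xy$, where $\bar x$ enumerates $X$ and $W$ is a new symbol
for this atom. In every model, each replacement implies its atom. Conversely, every model
has an expansion in which they are equivalent: let $N$ be inequality, and let $W$ contain,
for each $\bar a\in T(\bar x)$, exactly one tuple $\bar ab\in T(\bar xy)$.
\end{proof}

\subsection{Results that we use}

We write $\GF$ for the guarded fragment with equality and $\FO^2$ for two-variable logic with
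equality. Further, $\CT$ is $\FO^2$ with counting quantifiers, and $\GC$ is its guarded
fragment.

\begin{fact}\label{fact:known}\leavevmode
\begin{enumerate}
\item $\GF$ has the finite model property. Its satisfiability problem is $\TEXP$-complete,
  and in $\EXP$ for every fixed number of variables \cite{Gra99}.
\item $\FO^2$ has the finite model property \cite{Mor75,GKV97}. Satisfiability and finite
  satisfiability are in $\NEXP$ for $\CT$ \cite{PH05} and in $\EXP$ for $\GC$ \cite{PH07}.
\item $\LFD$ has the finite model property \cite{Kou21}.
\item It is $\EXP$-hard to decide, for formulae $\phi,\chi$ of basic modal logic, whether
  there is a Kripke model in which $\chi$ holds everywhere and $\phi$ somewhere
  \cite[Chapter~6]{BRV01}. Satisfiability for the product logic
  $\mathsf{S5}\times\mathsf{S5}$ is $\NEXP$-hard \cite{Mar99}.
\end{enumerate}
\end{fact}

The results in (2) are usually stated for arities at most two. Higher arities are removed in
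polynomial time as in \cite{GKV97}. One introduces a unary or binary predicate for each atom,
together with guarded axioms saying that two of them agree whenever they denote the same fact.

A \emph{conservative reduction class} is a class of formulae into which $\FO$ can be mapped
by a computable function that preserves and reflects both satisfiability and finite
satisfiability. Both problems are undecidable for such a class. A \emph{domino system}
$\Dd=(\Delta,H,V)$ has a finite nonempty set $\Delta$ of tiles and relations
$H,V\subseteq\Delta^2$. A \emph{tiling} is a map $\theta\colon\mathbb N^2\to\Delta$ with
$(\theta(i,j),\theta(i+1,j))\in H$ and $(\theta(i,j),\theta(i,j+1))\in V$ for all $i,j$. It
is \emph{periodic} if it is periodic in both coordinates. The following criterion rests on
theorems of Berger, Gurevich and Koryakov; see \cite[Section~3.1]{BGG97}.

\begin{fact}\label{fact:domino}
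A recursive class of first-order sentences is a conservative reduction class if one can
compute, from every domino system $\Dd$, a sentence in the class that has a finite model if
$\Dd$ has a periodic tiling, and has no model if $\Dd$ has no tiling.
\end{fact}

\section{Decidability}

A set $\Omega$ is non-critical precisely if it is contained in
$\{\anon,=,\neq,\in,\notin,\neg\Ind\}$ or in $\{D,\anon,\neq,\notin,\neg\Ind\}$. We treat
these two sets first, and then the two-variable fragments.

\subsection{Logics without dependence: the guarded fragment}

\begin{proposition}\label{prop:gf}
$\L[\anon,=,\neq,\in,\notin,\neg\Ind]$ has the finite model property. Its satisfiability
problem is in $\TEXP$, and in $\EXP$ for every fixed number of variables.
\end{proposition}
\begin{proof}
Eliminate anonymity by Lemma~\ref{lem:fresh}. The standard translation of the quantifiers is
guarded by $T\bar v$, so only inclusion, exclusion and negated independence need attention.

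Let $\bar w$ be a tuple from $\Vv$ and $\bar u$ a tuple of first-order variables of the same
length. The statement $\bar u\in T(\bar w)$ is expressed by a guarded formula
$\iota_{\bar w}(\bar u)$, as follows. In the atom $T\bar v$, substitute $u_i$ for $w_i$
whenever $i$ is the first position of this variable in $\bar w$. Fill the other places with
new, existentially quantified variables. Outside the quantifier, add the conjunct $u_i=u_j$
whenever $w_i$ and $w_j$ are the same variable. This takes care of $\in$ and $\notin$.

For $\neg\Ind_XY$, let $\bar x,\bar y$ enumerate $X,Y$, and let $\bar v'$ be a copy of
$\bar v$, with $\bar y'$ the copy of $\bar y$. With a new relation symbol $G$, translate the
atom by the guarded formula
\[
  \exists\bar v'\bigl(G\bar x\bar v'\land T\bar v'\land
  \neg\iota_{\bar x\bar y}(\bar x\bar y')\bigr).
\]
This formula implies the atom, and it is equivalent to the atom if $G$ is the full relation.
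By monotonicity we have a polynomial reduction to $\GF$ that preserves satisfiability and
finite satisfiability. It uses at most $3|\Vv|$ variables, and Fact~\ref{fact:known}(1)
applies.
\end{proof}

\subsection{Logics without equality: reduction to LFD}

\begin{lemma}\label{lem:lfd}
Satisfiability for $\LFD$ is in $\EXP$, even if the number of variables is unbounded.
\end{lemma}
\begin{proof}
Write the input $\psi$ with $\neg$, $\land$ and $\QE_X$, and let $\Phi$ be its set of
subformulae. The point is to use only those dependence atoms that occur in $\Phi$. For
$p\subseteq\Phi$, call $C\subseteq\Vv$ \emph{$p$-closed} if $D_Yy\in p$ and $Y\subseteq C$
imply $y\in C$. Let $\cl_p(X)$ be the least $p$-closed superset of $X$. We call $p$ a
\emph{type} if
\begin{itemize}
\item it respects the Boolean connectives,
\item it contains a formula $\QE_X\phi\in\Phi$ whenever it contains $\phi$, and
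\item it contains an atom $D_Xy\in\Phi$ if, and only if, $y\in\cl_p(X)$.
\end{itemize}
Write $p\sim_Cq$ if $p$ and $q$ contain the same formulae with free variables in $C$. In this
case, $C$ is $p$-closed if, and only if, it is $q$-closed. A set $S$ of types is \emph{good}
if for all $p\in S$ and $\QE_X\phi\in p$ there is $q\in S$ with $\phi\in q$ and
$p\sim_{\cl_p(X)}q$. The largest good set can be computed in time $2^{O(|\psi|)}$ by
repeatedly deleting types that lack a witness. We claim that $\psi$ is satisfiable if, and only
if, it belongs to a member of a good set.

Given a model, let $p$ be the set of formulae of $\Phi$ that hold at an assignment $s$. If
$t=_Xs$, then the set of variables on which $s$ and $t$ agree is $p$-closed, and so includes
$\cl_p(X)$. It follows that these sets $p$ are types and form a good set.

Conversely, let $S$ be good. Build a tree whose root has a type in $S$ containing $\psi$. A
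node of type $p$ gets a child of type $q$, along an edge labelled $C$, for every $q\in S$ and
every $p$-closed $C$ with $p\sim_Cq$. Each node carries an assignment. The root has pairwise
distinct values. A child inherits the values of the variables in the edge label and gets
pairwise distinct new values elsewhere. Let $T$ consist of these assignments.

Distinct variables have disjoint ranges, and two nodes agree on $v$ if, and only if, $v$ is in
every label on the path between them. So if two nodes agree on $X$, then all types on this
path are $\sim_X$-equivalent. We can therefore interpret the relations such that $R\bar u\in\Phi$
holds at a node precisely if it is in the type of that node.

The same then holds for all formulae in $\Phi$. Consider a node of type $p$. If $D_Xy\in p$,
then every label on a path to a node that agrees on $X$ is closed and includes $X$, so it
contains $y$. If $D_Xy\notin p$, then the child of type $p$ along $\cl_p(X)$ refutes the
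atom. If $\QE_X\phi\in p$, goodness provides a child that is a witness. Finally, if a node that
agrees on $X$ satisfies $\phi$, then its type contains $\phi$ and hence $\QE_X\phi$, and so
does $p$.
\end{proof}

The next proof extends the argument of \cite{GP21} for $\L[D,\anon,\neq,\notin]$ by a doubling
of the team.

\begin{proposition}\label{prop:noeq}
$\L[D,\anon,\neq,\notin,\neg\Ind]$ has the finite model property, and its satisfiability
problem is in $\EXP$.
\end{proposition}
\begin{proof}
Given $\psi$, we define $\psi'\in\LFD$. Replace an inequality or exclusion atom by $\bot$ if
its two sides are syntactically identical, and by $\top$ otherwise. Replace $\neg\Ind_XY$ by
\[
  \bigvee_{x\in X}\anon_\emptyset x\ \land\ \bigvee_{y\in Y}\anon_\emptyset y .
\]
Each atom implies its replacement, so every model of $\psi$ is a model of $\psi'$.

Now let $(\frM,T)$ be a model of $\psi'$, and $C$ its set of constant variables. For $s\in T$
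and $i\in\{0,1\}$ put
\[
  s_i(v)=(s(v),v,0)\ \text{ for }v\in C,\qquad s_i(v)=(s(v),v,i)\ \text{ for }v\notin C.
\]
Take the team of all $s_i$, and pull the relations back along the first coordinate. We have
$s_i=_Xt_j$ if, and only if, $s=_Xt$ and either $i=j$ or $X\subseteq C$. By induction, $s_i$
and $s$ satisfy the same $\LFD$-formulae.

In the new model, each replacement implies its atom. For $\neq$ and $\notin$ this is because
distinct variables have disjoint ranges. If $X,Y\not\subseteq C$, then no assignment agrees
with $s_i$ on $X$ and with $s_{1-i}$ on $Y$, so $\neg\Ind_XY$ holds at $s_i$. Hence we have a
model of $\psi$, which is finite if $\frM$ is. Now apply Lemma~\ref{lem:lfd} and
Fact~\ref{fact:known}(3).
\end{proof}

\subsection{Two variables}

Let $\Vv=\{x,y\}$. We first dispose of the models with a constant variable.

\begin{lemma}\label{lem:star}
If $\psi\in\L^2[\Omega]$ has a model with a constant variable, then it has such a model with
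at most $|\psi|+4$ assignments. Hence the existence of such a model is decidable in $\NP$.
\end{lemma}
\begin{proof}
Let $T(x)=\{c\}$. Keep an assignment at which $\psi$ holds, the assignment $(c,c)$ if it is in
$T$, and two different assignments if there are two. Also keep a witness for each true
subformula $\QE_X\phi$ with $y\notin X$; such a formula has the same truth value throughout
$T$.

All atoms keep their truth values at the remaining assignments $s$. For dependence and
independence, the value depends only on whether $|T|=1$. If $s(\bar u)=t(\bar w)$, then either
$y$ does not occur in $\bar w$ and we may take $t=s$, or $t(y)\in\{c,s(y)\}$ and $t$ was
kept. Quantifiers with $y\in X$ range over a single assignment. By induction, all true
subformulae remain true.
\end{proof}

\begin{proposition}\label{prop:two}
Satisfiability and finite satisfiability for $\L^2[\Omega]$ are in $\NEXP$. They are in $\EXP$
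if $\Omega$ does not contain $\Ind$.
\end{proposition}
\begin{proof}
The atom $\Ind_XY$ holds if, and only if, all variables in $X\cap Y$ are constant and
$\Ind_{X\setminus Y}(Y\setminus X)$ holds. The latter is trivially true if one of the two sets
is empty. An inclusion atom is a conjunction of equalities and an inclusion atom without
repetitions on the right. So every atom is a Boolean combination of equalities and of the
following atoms and their mirror images. Here $u,u'\in\{x,y\}$, and $\hat u$ is the variable
other than $u$.
\begin{alignat*}{2}
 D_\emptyset x&\mapsto\forall y(\exists x\,Tyx\to y=x),\qquad&
 D_xy&\mapsto\exists^{\le1}y\,Txy,\\
 \Ind_xy&\mapsto\forall y(\exists x\,Txy\to Txy),&
 u\in x&\mapsto\exists\hat u\,Tu\hat u,\qquad uu'\in xy\mapsto Tuu'.
\end{alignat*}
This is a polynomial translation into $\CT$, which proves the first claim.

Now let $\psi$ contain no positive independence atom. Define $\psi'$ by replacing
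$D_\emptyset u$ by $\bot$ and $\anon_\emptyset u$ by $\top$, and by replacing $\neg\Ind_XY$ by
$\top$ if $X,Y\neq\emptyset$ and by $\bot$ otherwise. A model of $\psi$ without constant
variables is a model of $\psi'$. Conversely, take the disjoint union of two copies of a model of
$\psi'$. It still satisfies $\psi'$, and the replaced atoms have exactly the assigned truth
values, so it satisfies $\psi$. Thus $\psi$ has a (finite) model if, and only if, it has one
with a constant variable or $\psi'$ has a (finite) model. The translation of $\psi'$ lies in
$\GC$. We conclude by Lemma~\ref{lem:star} and Fact~\ref{fact:known}(2).
\end{proof}

\begin{proposition}\label{prop:twofmp}
$\L^2[\Omega]$ has the finite model property if, and only if, $\{D,\in\}\not\subseteq\Omega$.
\end{proposition}
\begin{proof}
In a model of $Px\land\QA(D_xy\land D_yx\land y\in x\land\neg Py)$, the team is the graph of an
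injection from $T(x)$ into itself that is not surjective. So all models are infinite, and the
successor relation on $\mathbb N$ with $P=\{0\}$ is one.

For the other direction, let $\psi$ be satisfiable. By Lemma~\ref{lem:fresh} we may assume that
it contains no anonymity atoms. If it contains no dependence atoms either, then the translation
above lies in $\FO^2$ and we are done. It remains to treat formulae without positive inclusion
atoms. By Lemma~\ref{lem:star} we may assume that $\psi$ has a model without constant variables.
Replace $D_\emptyset u$, and $\Ind_XY$ with $X\cap Y\neq\emptyset$, by $\bot$. This strengthens
$\psi$ and keeps it true in that model. Apart from trivially true ones, the positive dependence
and independence atoms are now $D_xy$, $\Ind_xy$ and their mirror images.

Take new monadic predicates $S_x,S_y$. Define $\phi^\sharp\in\FO^2$ like the translation above,
except for the following clauses and their mirror images:
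\begin{align*}
 (D_xy)^\sharp&=S_xx,\\
 (\QE_x\phi)^\sharp&=(S_xx\land\phi^\sharp)\lor
    \bigl(\neg S_xx\land\exists y(Txy\land\phi^\sharp)\bigr),\\
 (\Ind_xy)^\sharp&=(\Ind_xy)^*\land\neg S_xx\land
    \forall y\bigl(\exists x(Tyx\land S_yx)\to y=x\bigr).
\end{align*}
The last conjunct says that every pair in $T$ whose second entry is in $S_y$ has the current
value of $x$ as its first entry. In our model, let $S_x$ be the set of values of $x$ at which
$D_xy$ holds, and define $S_y$ symmetrically. Since no variable is constant, $\phi^\sharp$ is
then equivalent to $\phi$ on the team. So $\psi^\sharp$ holds at a member of a team $U$ in some
finite structure.

For $e=(a,b)\in U$ define $e'=(a',b')$ as follows. If $a\neq b$ and $a\in S_x$, then $a'$ is a
new copy of $a$, used only here; otherwise $a'=a$. If $a\neq b$ and $b\in S_y$, then $b'$ is a
new copy of $b$; otherwise $b'=b$. Let $U'=\{e'\mid e\in U\}$. Let $\pi$ map copies to their
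originals and fix all other elements, and pull the relations back along $\pi$. Then $\pi$
induces a bijection $U'\to U$. We show by induction that if $\phi^\sharp$ holds at $e$, then
$\phi$ holds at $e'$.
\begin{itemize}
\item Relational literals, equalities and inequalities have the same value at $e$ and $e'$.
  Exclusion and negated independence are preserved, since inclusion and independence transfer
  from $e'$ to $e$ along $\pi$.
\item For $\QD_X$, note that $e'=_Xf'$ implies $e=_Xf$. The connectives, $\QE_\emptyset$ and
  $\QE_{xy}$ are clear.
\item If $a\in S_x$, then $e'$ is the only member of $U'$ with first entry $a'$, also when $a=b$.
  If $a\notin S_x$, then all pairs with first entry $a$ keep it. This settles $D_xy$ and
  $\QE_x$.
\item Let $(\Ind_xy)^\sharp$ hold at $e$, so that $a'=a$, and let $f=(c,d)\in U$. If $d\in S_y$,
  then $c=a$ and $f'$ itself has first entry $a$. Otherwise $f'$ has second entry $d$, and
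  $(a,d)$ is in $U$ and is left unchanged. So $\Ind_xy$ holds at $e'$.
\end{itemize}
Hence $U'$ gives a finite model of $\psi$.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Satisfiability is $\NP$-hard for $\L^1[\emptyset]$, $\EXP$-hard for $\L^2[\emptyset]$,
$\NEXP$-hard for $\L^2[\Ind]$, and $\TEXP$-hard for $\L^\omega[=]$.
\end{proposition}
\begin{proof}
The first logic contains propositional logic.

For the second, translate modal formulae by $p^u=P_pu$ for $u\in\{x,y\}$, and
\[
 (\Diamond\phi)^x=\QE_x(Fxy\land\phi^y),\qquad(\Diamond\phi)^y=\QE_y(Bxy\land\phi^x),
\]
commuting with the connectives. Consider $\phi^x\land\QA(\chi^x\land\chi^y)$. A Kripke model on
$(W,R)$ as in Fact~\ref{fact:known}(4) yields a model of this formula with $T=W^2$, $F=R$ and
$B=R^{-1}$. Conversely, a dependence model yields a Kripke model on the disjoint union of $T(x)$
and $T(y)$. For $(a,b)\in T$, it has an edge from $a$ to $b$ if $Fab$, and from $b$ to $a$ if
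$Bab$.

For the third, $\QA\,\Ind_xy$ says that $T=T(x)\times T(y)$. On such teams, $\QE_x$ and $\QE_y$
are the modalities of $\mathsf{S5}\times\mathsf{S5}$, with atoms $R_pxy$ as propositions.

For the last, we reduce from $\GF$. By Lemma~\ref{lem:fresh} we may use $\neq$, and hence
negation. Let $\psi\in\GF$ be a sentence with variables $v_1,\dots,v_n$, and put
$\Vv=\{v_1,\dots,v_n,w\}$. Define $\psi^\circ$ by replacing every guarded quantification
$\exists\bar y(\alpha\land\chi)$ with set of free variables $X$ by
$\QE_X(\alpha\land\chi^\circ)$. We claim that $\psi$ is satisfiable if, and only if,
\[
  \psi^\circ\land\bigwedge_{u,u'\in\Vv}\QA\,\QE_{\Vv\setminus\{u\}}\,u=u'
\]
is satisfiable, where $u,u'$ range over distinct variables. A model of $\psi$ with the full team
satisfies this formula.

Conversely, take a model $(\frM,T)$ of it, and write $[s]=\{s(v_1),\dots,s(v_n)\}$. The team is
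closed under copying the value of one variable to another. Using $w$, we can also swap the values
of $v_i$ and $v_j$. Hence, for $s\in T$, every map $\{v_1,\dots,v_n\}\to[s]$ extends to a member
of $T$. Let $\frA$ have universe $\bigcup_{s\in T}[s]$, and keep those facts of $\frM$ whose
entries lie in a single set $[s]$. Every assignment that satisfies a guard $\alpha$ in $\frA$
then agrees with a member of $T$ on the variables of $\alpha$. By induction, $\chi$ holds in
$\frA$ at $s\in T$ if, and only if, $\chi^\circ$ holds in $(\frM,T)$ at $s$. So
$\frA\models\psi$.
\end{proof}

\section{Undecidability with three variables}

From now on the variables are $x,y,z$, in this order. We begin with the device that saves the
fourth variable.

\begin{example}\label{ex:link}
For distinct $u,v\in\{x,y,z\}$, let $w$ be the third variable and put
\[
  F_{uv}:=\QE_{uv}(u=w\land D_wv).
\]
In every model, $F_{uv}$ defines a \emph{partial function} $f_{uv}$ from values of $u$ to values
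of $v$. Indeed, suppose that it holds for $(u,v)=(a,b)$ and for $(u,v)=(a,b')$. Both witnesses
give $w$ the value $a$ and satisfy $D_wv$, so $b=b'$.

The dependence concerns only the assignments in which $a$ is the value of $w$. As a value of $u$,
the element $a$ may still occur with any number of values of $v$.
\end{example}

\begin{theorem}\label{thm:red}
Let $P$ be a monadic predicate. Then $\L^3[D,=](\{P\})$, $\L^3[D,\in](\{P\})$ and
$\L^3[\Ind](\{P\})$ are conservative reduction classes.
\end{theorem}

Since inclusion defines equality, it suffices to treat the first and the last logic. Fix a domino
system $\Dd=(\Delta,H,V)$, where we assume that $\Delta=\{8,\dots,n\}$. We construct formulae
$\psi_=$ and $\psi_\Ind$ that meet the conditions of Fact~\ref{fact:domino}. In both, $P$ occurs
only in the atom $Py$.

\subsection{Coding tilings with one predicate}

Grid positions will be pairs of values of $x$ and $z$. They are labelled by values of $y$, and the
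sort of a label is its distance from a fixed set in an auxiliary graph. Define the following
formulae of the base logic $\L$:
\begin{alignat*}{2}
 \xi&:=\QE_xPy, &\zeta&:=\QE_zPy,\\
 \delta_0&:=\QE_y(\xi\land\neg\zeta), &\qquad
 \delta_{l+1}&:=\QE_y\bigl(\xi\land\zeta\land\QE_z(\xi\land\delta_l)\bigr),\\
 \sigma_0&:=\delta_0, &\sigma_{l+1}&:=\delta_{l+1}\land\neg\delta_l .
\end{alignat*}
With $\lambda_l:=\neg\xi\land\neg\zeta\land\sigma_l$, we put, for $m\in\Delta$ and
$p\in\{0,1,2\}$,
\[
  \tile_m:=\QE_{xz}\lambda_m,\qquad \alpha_p:=\QE_x\lambda_{2+p},\qquad
  \beta_p:=\QE_z\lambda_{5+p}.
\]
The indices of $\alpha$ and $\beta$ are read modulo $3$. When we extract a tiling from an arbitrary
model, we shall use nothing about these formulae except their free variables: $y$ for $\sigma_l$,
$x$ for $\alpha_p$, $z$ for $\beta_p$, and $x,z$ for $\tile_m$.

We next describe the intended finite models. A periodic tiling gives a tiling $\theta$ of the torus
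$\mathbb Z_N\times\mathbb Z_N$, for some positive multiple $N$ of $3$. Take pairwise distinct
elements $a_i,b_i,c_i,d_i$ for $i\in\mathbb Z_N$, elements $e_l,g_l$ for $1\le l\le n$, and one
further element $*$. Put
\begin{gather*}
 P=\{g_1,\dots,g_n\},\qquad A=\{a_i\mid i\in\mathbb Z_N\}\cup\{*\},\qquad
 B=\{b_j\mid j\in\mathbb Z_N\}\cup P,\\
 K_1=\{c_i,d_i\mid i\in\mathbb Z_N\}\cup\{e_1,g_1\},\qquad
 K_l=\{e_{l-1},e_l,g_l\}\quad(2\le l\le n).
\end{gather*}
The team $T_0$ consists of the following triples, for all $i,j\in\mathbb Z_N$ and $1\le l\le n$:
\begin{center}
\begin{tabular}{lll}
(G) & $(*,e,g_l)$ & for $e\in K_l$,\\
(L) & $(a_i,e_l,b_j)$ & if $l\in\{\theta(i,j),\ 2+(i\bmod3),\ 5+(j\bmod3)\}$,\\
(H) & $(a_i,c_i,b)$ and $(a_{i+1},c_i,b)$ & for $b\in B$,\\
(V) & $(a,d_j,b_j)$ and $(a,d_j,b_{j+1})$ & for $a\in A$,\\
(E) & $(a_i,e_l,g_1)$.&
\end{tabular}
\end{center}
The triples (E) will only matter in Section~\ref{sec:empty}. Note that $T_0(x)=A$ and $T_0(z)=B$.
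The team $T_1$ extends $T_0$ by the triples
\[
 \text{(F)}\qquad (a_i,c_i,a_i),\quad(a_{i+1},c_i,c_i),\quad(b_j,d_j,b_j),\quad(d_j,d_j,b_{j+1}).
\]

\begin{lemma}\label{lem:code}
In both $T_0$ and $T_1$, the following hold.
\begin{enumerate}
\item $\sigma_0$ holds iff $y$ is some $d_j$, and $\sigma_1$ holds iff $y$ is $e_1$, $g_1$ or some
  $c_i$.
\item $\tile_m$ holds iff $(x,z)=(a_i,b_j)$ with $\theta(i,j)=m$.
\item $\alpha_p$ holds iff $x=a_i$ with $i\equiv p\pmod 3$, and $\beta_p$ holds iff $z=b_j$ with
  $j\equiv p\pmod 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The atom $Py$ holds precisely at the triples $(*,g_l,g_l)$. So $\xi$ says that $x=*$, and $\zeta$
says that $z\in P$. Thus $\xi\land\zeta$ defines the triples (G), and $\xi\land\neg\zeta$ defines the
triples (V) with $a=*$. In particular, $\delta_0$ defines the set of the $d_j$.

Join two values of $y$ if they lie in a common set $K_l$. Every value of $y$ lies in some $K_l$, so
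by induction $\delta_l$ defines the values at distance at most $l$ from the set of the $d_j$. The
$c_i$ have distance $1$, and $e_l$ and $g_l$ have distance $l$. This proves (1). It also shows that,
for $l\ge2$, the formula $\lambda_l$ defines the triples (L) with $y=e_l$. This gives (2) and (3).
\end{proof}

\subsection{Dependence together with equality}

Let $\psi_=$ be the conjunction of the following formulae, where $m\neq m'$ range over $\Delta$ in the
first line and $m$ ranges over $\Delta$ in the others:
\begin{gather}
 \QE_\emptyset\bigvee_{m''\in\Delta}\tile_{m''},\qquad
 \QA\neg(\tile_m\land\tile_{m'}),\label{eq:1}\\
 \QA\Bigl(\tile_m\to\QE_{xz}\bigl(F_{xy}\land\QE_{yz}\bigl(F_{yx}\land
   \textstyle\bigvee_{m':(m,m')\in H}\tile_{m'}\bigr)\bigr)\Bigr),\label{eq:2}\\
 \QA\Bigl(\tile_m\to\QE_{xz}\bigl(F_{zy}\land\QE_{xy}\bigl(F_{yz}\land
   \textstyle\bigvee_{m':(m,m')\in V}\tile_{m'}\bigr)\bigr)\Bigr).\label{eq:3}
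\end{gather}
An empty disjunction stands for $Py\land\neg Py$. Dependence and equality occur only positively, so
$\psi_=\in\L^3[D,=](\{P\})$.

\begin{lemma}\label{lem:eq}
If $\psi_=$ is satisfiable, then $\Dd$ has a tiling. If $\Dd$ has a periodic tiling, then $T_1$
satisfies $\psi_=$.
\end{lemma}
\begin{proof}
Take any model of $\psi_=$. Say that a pair $(a,b)\in T(x,z)$ \emph{carries} $m$ if $\tile_m$ holds for
$(x,z)=(a,b)$. By \eqref{eq:1}, some pair $(a,b)$ carries a tile, and no pair carries two. With the
partial functions of Example~\ref{ex:link}, put $h=f_{yx}\circ f_{xy}$ and $v=f_{yz}\circ f_{zy}$.

Let $(a',b')$ carry $m$. By \eqref{eq:2}, $h(a')$ is defined and $(h(a'),b')$ carries a tile $m'$ with
$(m,m')\in H$. By \eqref{eq:3}, $v(b')$ is defined and $(a',v(b'))$ carries a tile $m'$ with
$(m,m')\in V$. Hence every pair $(h^i(a),v^j(b))$ carries a unique tile, and these tiles form a tiling.

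Now consider $T_1$. Each $a_i$ and each $c_i$ is the value of $z$ in exactly one triple, and each $b_j$
and each $d_j$ is the value of $x$ in exactly one triple. These are the triples (F). They therefore
witness
\[
  f_{xy}(a_i)=c_i,\quad f_{yx}(c_i)=a_{i+1},\quad f_{zy}(b_j)=d_j,\quad f_{yz}(d_j)=b_{j+1}.
\]
By Lemma~\ref{lem:code}, \eqref{eq:1} holds. At the position $(a_i,b_j)$, the witnesses for \eqref{eq:2}
are $(a_i,c_i,b_j)$ and $(a_{i+1},c_i,b_j)$. Those for \eqref{eq:3} are $(a_i,d_j,b_j)$ and
$(a_i,d_j,b_{j+1})$.
\end{proof}

\subsection{Independence}

Here we have no functions, and the residues modulo $3$ serve to orient the grid. Let $\psi_\Ind$ be the
conjunction of the following formulae, for all $p,q\in\{0,1,2\}$:
\begin{gather}
 \QE_\emptyset\alpha_0,\qquad\QE_\emptyset\beta_0,\qquad
 \QA\bigl(\alpha_p\land\beta_q\to\textstyle\bigvee_{m\in\Delta}\tile_m\bigr),\label{eq:4}\\
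 \QA\bigl(\alpha_p\to\QE_x(\sigma_1\land\Ind_{xy}z\land\QE_y(\alpha_{p+1}\land\Ind_{xy}z))\bigr),
   \label{eq:5}\\
 \QA\bigl(\beta_p\to\QE_z(\sigma_0\land\Ind_{yz}x\land\QE_y(\beta_{p+1}\land\Ind_{yz}x))\bigr),
   \label{eq:6}\\
 \QA\neg\bigl(\sigma_1\land\alpha_p\land\tile_m\land\QE_{yz}(\alpha_{p+1}\land\tile_{m'})\bigr)
   \quad\text{for }(m,m')\in\Delta^2\setminus H,\label{eq:7}\\
 \QA\neg\bigl(\sigma_0\land\beta_p\land\tile_m\land\QE_{xy}(\beta_{p+1}\land\tile_{m'})\bigr)
   \quad\text{for }(m,m')\in\Delta^2\setminus V.\label{eq:8}
\end{gather}

\begin{lemma}\label{lem:ind}
If $\psi_\Ind$ is satisfiable, then $\Dd$ has a tiling. If $\Dd$ has a periodic tiling, then $T_0$
satisfies $\psi_\Ind$.
\end{lemma}
\begin{proof}
Take any model of $\psi_\Ind$. By \eqref{eq:4} and \eqref{eq:5} there are values $\hat a_i$ of $x$ and
$\hat c_i$ of $y$, for $i\in\mathbb N$, such that $\hat a_i$ satisfies $\alpha_i$, $\hat c_i$ satisfies
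$\sigma_1$, and $\Ind_{xy}z$ holds for both $(\hat a_i,\hat c_i)$ and $(\hat a_{i+1},\hat c_i)$. In the
same way, \eqref{eq:6} yields values $\hat b_j$ of $z$ and $\hat d_j$ of $y$. By the independence atoms,
the team contains all triples
\[
 (\hat a_i,\hat c_i,\hat b_j),\quad(\hat a_{i+1},\hat c_i,\hat b_j),\quad
 (\hat a_i,\hat d_j,\hat b_j),\quad(\hat a_i,\hat d_j,\hat b_{j+1}).
\]
By \eqref{eq:4}, we can choose for each $(i,j)$ a tile $m$ such that $\tile_m$ holds for
$(\hat a_i,\hat b_j)$. Evaluating \eqref{eq:7} at the first triple and \eqref{eq:8} at the third shows
that this is a tiling.

In $T_0$, the formulae \eqref{eq:4} hold by Lemma~\ref{lem:code}. Since $T_0(z)=B$ and $T_0(x)=A$, the
triples (H) witness \eqref{eq:5}, and the triples (V) witness \eqref{eq:6}. For \eqref{eq:7}, a triple
satisfying $\sigma_1\land\alpha_p\land\tile_m$ has the form $(a_i,c_r,b_j)$ with $i\in\{r,r+1\}$. A
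witness for $\QE_{yz}(\alpha_{p+1}\land\tile_{m'})$ has the form $(a_{i'},c_r,b_j)$ with
$i'\in\{r,r+1\}$ and $i'\equiv i+1\pmod3$. This forces $i'=i+1$, so
$(m,m')=(\theta(i,j),\theta(i+1,j))\in H$. The argument for \eqref{eq:8} is symmetric.
\end{proof}

Theorem~\ref{thm:red} now follows from Lemmas~\ref{lem:eq} and~\ref{lem:ind} and Fact~\ref{fact:domino}.

\subsection{Removing the last predicate}\label{sec:empty}

\begin{proposition}\label{prop:switch}
Let $\Omega$ be critical.
\begin{enumerate}
\item If $\Omega^+$ includes one of $\{D,\anon\}$, $\{=,\neq\}$, $\{=,\anon\}$, $\{\Ind,\neg\Ind\}$, then
  $\L^3[\Omega](\emptyset)$ is a conservative reduction class.
\item If $\Omega^+$ includes $\{D,=,\neg\Ind\}$, then $\L^4[\Omega](\emptyset)$ is a conservative
  reduction class.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), start from $\psi_\Ind$ and $T_0$ if $\Omega$ contains $\Ind$, and from $\psi_=$ and $T_1$
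otherwise. In the negation normal form, replace $Py$ by $\mu^+$ and $\neg Py$ by $\mu^-$, using an
available row of the following table.
\begin{center}
\begin{tabular}{lll}
atoms & $\mu^+$ & $\mu^-$\\\hline
$D,\anon$ & $D_yz$ & $\anon_yz$\\
$=,\neq$ & $\QD_y(y=z)$ & $\QE_y(y\neq z)$\\
$=,\anon$ & $\QD_y(y=z)$ & $\anon_yz$\\
$\Ind,\neg\Ind$ & $\neg\Ind_yx\land\neg\Ind_yz$ & $\Ind_yx\lor\Ind_yz$
\end{tabular}
\end{center}
In each row, the two formulae have $y$ as their only free variable and contradict each other. Given a
model of the new formula, let $P$ be the set of values of $y$ that satisfy $\mu^+$. By monotonicity we
obtain a model of the original formula, so $\Dd$ has a tiling.

For the intended models, it suffices to check that $Py$ implies $\mu^+$ and $\neg Py$ implies $\mu^-$. As
a value of $y$, the element $g_l$ occurs only in $(*,g_l,g_l)$, so it satisfies $\mu^+$ in every row. Each
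$c_i$, $d_j$ and $e_l$ occurs with at least two values of $z$, by (H), by (V), and by (G) and (E),
respectively. This gives $\mu^-$ in the first three rows. The last row is used only with $T_0$. There,
each $c_i$ occurs with all values of $z$, and each $d_j$ and $e_l$ occurs with all values of $x$.

For (2), start from $\psi_=$, take a fourth variable $w$, and use
\[
  \mu^+:=\QD_y(x=w),\qquad\mu^-:=\QE_y\neg\Ind_xy .
\]
Add the conjuncts $D_\emptyset w$ and $\QA\,\QE_y(x=w)$. They ensure that $\Ind_xy$ holds wherever $x=w$.
So $\mu^+$ and $\mu^-$ again contradict each other, and every model yields a tiling.

For the intended model, extend $T_1$ by giving $w$ the constant value $*$. The added conjuncts hold by
(G), and each $g_l$ satisfies $\mu^+$. Every other value of $y$ occurs with some $a_i$ as the value of $x$.
As $x=a_i$ never occurs with $y=g_1$, this value satisfies $\mu^-$.
\end{proof}

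\section{The classification: conclusion}

\begin{theorem}\label{thm:main}
Let $\tau$ be any nonempty vocabulary. If $\Omega$ is critical and $k\ge3$, then $\L^k[\Omega](\tau)$ is a
conservative reduction class. In all other cases, its satisfiability and finite satisfiability problems are
decidable.
\end{theorem}
\begin{proof}
For the first claim, use Theorem~\ref{thm:red} with $Ry\dots y$ in place of $Py$, for some $R\in\tau$. The
second claim follows from Propositions~\ref{prop:gf}, \ref{prop:noeq} and~\ref{prop:two}.
\end{proof}

\begin{theorem}\label{thm:complexity}
Satisfiability and finite satisfiability for $\L^k[\Omega]$ are both complete for the class given in the
following table, where ``undec.'' means that both are undecidable.
\begin{center}\upshape\small
\begin{tabular}{l|cccc}
$\Omega$ contains & $k=1$ & $k=2$ & $3\le k<\omega$ & $k=\omega$\\\hline
none of $=$, $\in$, $\Ind$ & $\NP$ & $\EXP$ & $\EXP$ & $\EXP$\\
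$=$ or $\in$, but neither $D$ nor $\Ind$ & $\NP$ & $\EXP$ & $\EXP$ & $\TEXP$\\
$=$ or $\in$, and $D$, but not $\Ind$ & $\NP$ & $\EXP$ & undec. & undec.\\
$\Ind$ & $\NP$ & $\NEXP$ & undec. & undec.
\end{tabular}
\end{center}
Among the decidable logics, the finite model property fails precisely when $k=2$ and
$\{D,\in\}\subseteq\Omega$.
\end{theorem}
\begin{proof}
For $k=1$, add a constant second variable and apply Lemma~\ref{lem:star}. The other upper bounds and the
statement on finite models are Propositions~\ref{prop:gf}, \ref{prop:noeq}, \ref{prop:two}
and~\ref{prop:twofmp}. The lower bounds are Proposition~\ref{prop:lower}. They also hold for finite
satisfiability, since the four logics in that proposition have the finite model property. The undecidable
entries are Theorem~\ref{thm:red}.
\end{proof}

It remains to show that Proposition~\ref{prop:switch} covers all undecidable logics over the empty
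vocabulary.

\begin{theorem}\label{thm:empty}
$\L^k[\Omega](\emptyset)$ is a conservative reduction class if $\Omega$ is critical and either
\begin{enumerate}
\item $k\ge3$ and $\Omega^+$ includes one of $\{D,\anon\}$, $\{=,\neq\}$, $\{=,\anon\}$,
  $\{\Ind,\neg\Ind\}$, or
\item $k\ge4$ and $\Omega^+$ includes $\{D,=,\neg\Ind\}$.
\end{enumerate}
In all other cases, its satisfiability and finite satisfiability problems are decidable.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:switch} and Theorem~\ref{thm:complexity}, we may assume that $k\ge3$, that $\Omega$
is critical, and that neither condition holds.

If $\Omega^+$ contains $\Ind$ and $=$, then it contains none of $\anon,\neq,\notin,\neg\Ind$. If it contains
$\Ind$ but not $=$, then it omits $\in$, $\neg\Ind$ and one of $D,\anon$. If it does not contain $\Ind$, then
it contains $D$ and $=$, and so omits $\anon,\neq,\notin$. We are therefore in one of four cases:
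\begin{center}
\begin{tabular}{ll}
(a) $\Omega\subseteq\{D,=,\in,\Ind\}$, & (b) $\Omega\subseteq\{D,\neq,\notin,\Ind\}$,\\
(c) $\Omega\subseteq\{\anon,\neq,\notin,\Ind\}$, & (d) $\Omega\subseteq\{D,=,\in,\neg\Ind\}$ and $k=3$.
\end{tabular}
\end{center}
Say that a team $T'$ \emph{dominates} $T$ if every $\Omega$-atom that is true somewhere in $T$ is true
everywhere in $T'$. By induction, the same then holds for all formulae of $\L[\Omega](\emptyset)$.

In case (a), every team is dominated by a single assignment that gives all variables the same value. In case
(b), every team is dominated by a single injective assignment.

In case (c), $T$ is dominated by the product of pairwise disjoint sets $A_v$, for $v\in\Vv$, where $|A_v|=1$ if
$v$ is constant in $T$ and $|A_v|=2$ otherwise. Indeed, $\anon_Xy$ can only be true in $T$ if $y$ is neither
constant nor in $X$. The atom $\Ind_XY$ can only be true if all variables in $X\cap Y$ are constant. An
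inequality or exclusion can only be true if its two sides differ syntactically. So in cases (a)--(c) it
suffices to test finitely many finite teams.

In case (d), every team without constant variables is dominated by $\{(0,0,0),(1,1,1)\}$. It remains to decide
whether a formula has a (finite) model in which a given variable, say $z$, has a constant value $c$. We
translate this question into $\CT$. Use a binary relation for $T(x,y)$, and a predicate $C$ with
$\exists^{=1}x\,Cx$ for $c$. Replace $D_Xz$ by $\top$, and delete $z$ from the sets of variables in all
quantifiers and in all other dependence and independence atoms. An inclusion atom becomes a conjunction of
equalities between $x,y,c$ and at most one condition $u\in T(x)$, $u\in T(y)$ or $(u,u')\in T(x,y)$, with
$u,u'\in\{x,y,c\}$. Each of these, and each equality atom, is expressible with two variables; for instance,
$(c,x)\in T(x,y)$ becomes $\exists y(Cy\land Tyx)$. Everything else is translated as in
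Proposition~\ref{prop:two}, and Fact~\ref{fact:known}(2) applies.
\end{proof}

A critical set that is closed under negation includes $\{D,\anon\}$ or $\{\Ind,\neg\Ind\}$. For such logics
the vocabulary is therefore irrelevant.

\begin{corollary}
If $\Omega$ is closed under negation, then for every vocabulary $\tau$, empty or not, $\L^k[\Omega](\tau)$ is
undecidable if, and only if, $\Omega$ is critical and $k\ge3$. In particular, $\LFD^=$ with three variables and
no relation symbols is a conservative reduction class, while $\LFD^=$ with two variables has the finite model
property and is $\EXP$-complete.
\end{corollary}

This completes the classification asked for in \cite{GP21}. One feature of the four-variable reduction given
there is not shared by ours: it uses dependence only globally, in the form $\QA D_xy$. This suggests a question
about a fragment outside the family $\L[\Omega]$.

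\begin{open}
Is $\L^3[D,=]$ still undecidable if dependence atoms may only occur in the form $\QA D_Xy$?
\end{open}

\end{document}
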